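\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A sufficient family of quantum R\'enyi divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum R\'enyi divergences that determine a pair of density
matrices up to interconversion by quantum channels, provided that the
support of the first is contained in the support of the second. This
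answers a problem of Galke, van Luijk and Wilming.

The divergences come from matrix prediction theory, and they can tell a
pair from its transpose. We show that this feature and some condition on
the supports are both unavoidable. In particular the conjecture that the
sandwiched divergences are sufficient up to positive maps is false.

We also treat catalytic conversions, tuples of states, and mutually
bounded states in infinite dimension.
\end{abstract}
\maketitle

\section*{Introduction}
Deciding whether two pairs of states can be transformed into each other is
one of the oldest questions in the comparison of statistical experiments.
For probability distributions it is answered by the Hellinger transform
(see \cite{LeCam,Torgersen}), or equivalently by the R\'enyi divergences
\[D_\alpha(p,q)=\frac1{\alpha-1}\log\sum_i p_i^\alpha q_i^{1-\alpha}.\]
The classical statement is the following.

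\begin{thm}[Le Cam]\label{thm:classical}
Let $J\subset(0,1)$ be a nonempty open interval. Two pairs $(p,q)$ and
$(p',q')$ of probability vectors can be mapped to each other by stochastic
matrices if and only if $D_\alpha(p,q)=D_\alpha(p',q')$ for all
$\alpha\in J$.
\end{thm}

These invariants are useful because they are both monotone and additive.
For this reason they also control conversions that involve a catalyst or
many copies \cite{BHNOW,MPST}. Our aim is a quantum version of Theorem
\ref{thm:classical}.

We need some terminology. Hilbert spaces are finite dimensional, except in
section \ref{sec:infinite}. A \emph{dichotomy} is a pair $a=(\rho,\sigma)$
of density matrices of the same size. It is \emph{dominated} if
$\supp\rho\subset\supp\sigma$, and \emph{faithful} if $\rho$ and $\sigma$
are invertible. The tensor product $a\otimes b$ and the transpose $a^T$ are
taken componentwise. We write $a\succeq b$ if some channel (completely
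positive trace preserving map) sends $a$ to $b$. The dichotomies are
\emph{equivalent}, written $a\sim b$, if $a\succeq b$ and $b\succeq a$.
Their sizes may differ.

A \emph{quantum R\'enyi divergence} of order $\alpha$ is a function $D$
from dichotomies to $[0,\infty]$ such that
\begin{itemize}
\item[(R1)] $D(a)\geq D(b)$ if $a\succeq b$;
\item[(R2)] $D(a\otimes b)=D(a)+D(b)$;
\item[(R3)] $D(\rho,\sigma)=\frac1{\alpha-1}\log\Tr(\rho^\alpha\sigma^{1-\alpha})$
if $\rho$ and $\sigma$ commute.
\end{itemize}
A family of divergences is \emph{sufficient} if two dichotomies on which
all its members agree are equivalent.

Many quantum R\'enyi divergences are known: those of Petz \cite{Petz1}, the
sandwiched ones \cite{MDSFT,WWY}, the maximal ones \cite{Matsumoto}, the
$\alpha$-$z$ family \cite{AD}, and others made from operator geometric
means \cite{FLO,MBV}. Galke, van Luijk and Wilming \cite{GLW} observed that
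the known families are not sufficient, because they agree on $a$ and $a^T$.
They therefore replaced channels by positive trace preserving maps, and
posed the problem of finding a family that is sufficient in this weaker
sense. They proved that the Petz and maximal families are not, and
conjectured that the sandwiched family is. See \cite{LW} for further work
on interconversion by positive maps.

Complete invariants with just one of the properties (R1) and (R2) have long
been available. The quantum versions of Blackwell's theorem
\cite{Shmaya,Buscemi} give monotone ones, which are not additive. The
moments of Connes cocycles used by Gu\c{t}\u{a} and Jen\v{c}ov\'a \cite{GJ}
are multiplicative, but not monotone.

\bigskip

Our divergences are defined as follows. Let $m$ be the Haar probability
measure on the unit circle $\T$. A \emph{weight} on a Hilbert space $\HH$
is a bounded measurable function $W$ from $\T$ to the positive operators on
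$\HH$. Its \emph{Szeg\H{o} mean} is the positive operator $G(W)$ given by
\begin{equation}\label{eq:mean}
\ip{\xi}{G(W)\xi}=\inf\Big\{\int_\T\ip{f}{Wf}\,dm:\ f\in H^2(\HH),\ f(0)=\xi\Big\},
\end{equation}
where $H^2(\HH)$ is the Hardy space. The right-hand side is a quadratic
form, since a quotient of a Hilbertian seminorm is Hilbertian. Inner
products are linear in the second variable.

A \emph{pattern} $p$ consists of a partition of $\T$ into arcs
$I_1,\dots,I_n$ of positive length, labels $e_j\in\{0,1\}$ that are not all
zero, and exponents $t_j\in(0,1)$. Put
\[\alpha(p)=\sum_{j:\,e_j=1}t_j\,m(I_j),\qquad \bar t=\sum_jt_j\,m(I_j).\]
Given a dichotomy, write $\omega_1=\rho$ and $\omega_0=\sigma$, and let $A$
be the weight equal to $\omega_{e_j}^{t_j}$ on $I_j$. We set
\begin{equation}\label{eq:def}
Q_p(\rho,\sigma)=\Tr\big(G(A)\,\sigma^{1-\bar t}\big),\qquad
D_p=\frac1{\alpha(p)-1}\log Q_p .
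\end{equation}

Here is our main result.

\begin{thm}\label{thm:main}
For every pattern $p$, the function $D_p$ is a quantum R\'enyi divergence
of order $\alpha(p)$, and it is finite on dominated dichotomies.

Let $J\subset(0,1)$ be a nonempty open interval, and let $a$ and $b$ be
dominated dichotomies. Then $a\sim b$ if and only if $D_p(a)=D_p(b)$ for
every pattern $p$ with $\alpha(p)\in J$.
\end{thm}

Thus the problem of \cite{GLW} has a solution even in its strong form, with
channels. One can moreover keep a single divergence of each order
(Corollary \ref{cor:one}). The domination hypothesis always holds in
quantum thermodynamics, where $\sigma$ is a Gibbs state.

The theorem implies that some $D_p$ are not invariant under transposition.
To our knowledge they are the first quantum R\'enyi divergences with this
property. The next result shows that any solution must have it, even in the
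weaker sense of positive maps. It also shows that the problem has no
solution if the supports are arbitrary.

\begin{thm}\label{thm:nogo}
\begin{enumerate}
\item There is a faithful dichotomy $a$ on $\C^4$ such that $a\otimes a$
and $a\otimes a^T$ cannot be interconverted by positive trace preserving
maps.
\item There is a dichotomy $a$ on $\C^4$, not dominated, with the same
property and such that $D(a\otimes a)=D(a\otimes a^T)$ for every
$[0,\infty]$-valued function $D$ satisfying \textup{(R1)} and
\textup{(R2)}.
\end{enumerate}
\end{thm}

An additive function that is invariant under transposition takes the same
value on the two dichotomies in (1). This applies to the sandwiched
divergences of all orders, so the conjecture of \cite{GLW} is false.

\bigskip

The proof of sufficiency uses the method of de la Salle's noncommutative
Plotkin--Rudin theorem \cite[Sections 1 and 2]{dlS}. There the $p$-norm of
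$1+\sum_jz_ja_j\otimes x_j$ is expanded in a power series. The coefficient
of $z_1\cdots z_n$ is a sum over all orderings of the $x_j$, and the matrix
coefficients $a_j$ are chosen so that a single cyclic ordering survives.
The norms then determine all moments, and the moments determine the
algebra. A related linearization was found independently by Collins and
Dykema \cite{CD}.

Arbitrary matrix coefficients are of no use to us, because they destroy
additivity. The new point is that Toeplitz operators do not. The
Szeg\H{o} mean is a Schur complement of a pencil $1+\sum_ja_j\otimes x_j$
whose coefficients $a_j$ are the Toeplitz operators of disjoint arcs. It is
multiplicative under tensor products, and these coefficients are still
noncommutative enough to isolate one ordering.

The mean itself is classical. It is the prediction error matrix of Wiener
and Masani \cite{WM} and of Helson and Lowdenslager \cite{HL}, and it
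describes complex interpolation for families of Hilbert spaces
\cite{CCRSW}. Proving (R1) by interpolation of quadratic forms is an idea
of Uhlmann \cite{Uhlmann}. The construction closest to ours is that of
Furuya, Lashkari and Ouseph \cite{FLO}, who apply iterated Kubo--Ando means
to relative modular operators. Those means commute with transposition,
whereas the Szeg\H{o} mean depends on the orientation of the circle.

Section \ref{sec:div} proves (R1)--(R3). Section \ref{sec:moments} contains
the main technical step, the recovery of moments from means. Theorems
\ref{thm:main} and \ref{thm:nogo} are proved in section \ref{sec:proof}.
The last section deals with catalysis, tuples of states and infinite
dimension, and closes with some questions.

\section{The Szeg\H{o} mean and the divergences}\label{sec:div}
We use the following form of the factorization theorem \cite{WM,HL}. If $W$
is a weight and $W\geq c>0$, there is an operator valued function $F$ such
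that $F$ and $F^{-1}$ are bounded and holomorphic on the unit disc, and
$W=F^*F$ almost everywhere on $\T$.

\begin{lemma}\label{lem:mean}
Let $W$ and $W'$ be weights on $\HH$ and $\HH'$.
\begin{enumerate}
\item If $V:\HH'\to\HH$ is linear and $V^*WV\leq W'$, then
$V^*G(W)V\leq G(W')$.
\item If weights $W_n$ decrease to $W$, then $G(W_n)$ decreases to $G(W)$.
\item $G(W\oplus W')=G(W)\oplus G(W')$ and
$G(W\otimes W')=G(W)\otimes G(W')$.
\item If $W$ takes commuting values $W_j$ on the arcs $I_j$ of a partition,
then $G(W)=\prod_jW_j^{m(I_j)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use $Vf$ as a test function in \eqref{eq:mean}. For (2), exchange
the two infima. The formula for direct sums is clear.

Assume that $W\geq c>0$ and write $W=F^*F$ as above. Multiplication by $F$
is a bijection of $H^2(\HH)$. Among the functions with a given value at
$0$, the constant one has the smallest norm. Hence
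\begin{equation}\label{eq:outer}
G(W)=F(0)^*F(0).
\end{equation}
If also $W'=F'^*F'$, then $F\otimes F'$ is a factor of the same kind for
$W\otimes W'$. This gives the tensor product formula for weights that are
bounded below. The general case follows from (2), applied to
$W+\varepsilon$, $W'+\varepsilon$ and their tensor product.

By (2) and simultaneous diagonalization, it suffices to prove (4) for
strictly positive scalars. In that case $\log|F|$ is a bounded harmonic
function, so \eqref{eq:outer} gives $G(W)=\exp\int\log W\,dm$.
\end{proof}

We equip $M_d$ with the inner product $\Tr(x^*y)$, and denote left and
right multiplication by $\omega$ by $L_\omega$ and $R_\omega$.

\begin{prop}\label{prop:div}
For every pattern $p$ and every dichotomy on $\C^d$,
\begin{equation}\label{eq:var}
Q_p(\rho,\sigma)=\inf_f\ \sum_j\int_{I_j}
\Tr\big(f^*\omega_{e_j}^{t_j}f\,\sigma^{1-t_j}\big)\,dm,
\end{equation}
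where $f$ ranges over the functions in $H^2(M_d)$ with $f(0)=1$. Moreover
$D_p$ is a quantum R\'enyi divergence of order $\alpha(p)$.
\end{prop}
\begin{proof}
Let $(\eta_i)$ be an orthonormal basis of eigenvectors of $\sigma$, with
eigenvalues $s_i$. Let $t$ be the function equal to $t_j$ on $I_j$. The
problem \eqref{eq:var} splits into independent problems for the columns
$f\eta_i$, with weights $s_i^{1-t}A$. By Lemma \ref{lem:mean}(3,4) the mean
of this weight is $s_i^{1-\bar t}G(A)$. Summing over $i$ gives
\eqref{eq:var}.

Properties (R2) and (R3) follow from \eqref{eq:def} and Lemma
\ref{lem:mean}(3,4). To prove (R1), let $\Phi$ be a channel and let
$V=\Phi^*$ be its adjoint, which is unital and completely positive. The
Schwarz inequality $V(x)^*V(x)\leq V(x^*x)$ gives, for every
$\omega\geq0$,
\[V^*L_\omega V\leq L_{\Phi(\omega)},\qquad V^*R_\sigma V\leq R_{\Phi(\sigma)}.\]
Apply Lemma \ref{lem:mean}(1,4) to the weight equal to $L_\omega$ on an arc
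of measure $s$ and to $R_\sigma$ elsewhere. This yields Uhlmann's
inequality
\begin{equation}\label{eq:uhlmann}
V^*L_\omega^sR_\sigma^{1-s}V\leq L_{\Phi(\omega)}^sR_{\Phi(\sigma)}^{1-s}
\qquad(0<s<1).
\end{equation}
By \eqref{eq:var}, $Q_p(\rho,\sigma)=\ip{1}{G(W)1}$, where
$W=L_{\omega_{e_j}}^{t_j}R_\sigma^{1-t_j}$ on $I_j$. Since $V(1)=1$, Lemma
\ref{lem:mean}(1) and \eqref{eq:uhlmann} give
$Q_p(\rho,\sigma)\leq Q_p(\Phi(\rho),\Phi(\sigma))$. This is (R1), because
$\alpha(p)<1$. Taking $\Phi=\Tr$ shows that $D_p\geq0$.
\end{proof}

\begin{rem}
A pattern with one arc gives the Petz divergence. Formula \eqref{eq:def}
makes sense for all positive matrices, and $Q_p$ is additive under direct
sums and homogeneous of degrees $\alpha(p)$ and $1-\alpha(p)$. So $D_p$
also has R\'enyi's generalized mean property. The substitution
$f\mapsto\overline{f(\bar\zeta)}$ shows that $D_p(a^T)=D_{p^*}(a)$, where
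$p^*$ is the mirror image of $p$.
\end{rem}

\section{Recovering the moments from the means}\label{sec:moments}
The goal of this section is Proposition \ref{prop:moments}, which concerns
invertible weights. Lemma \ref{lem:short} will reduce the singular weights
that we meet to that case.

\subsection{Invertible weights}
Let $\Pi$ be the orthogonal projection of $L^2(\T;\HH)$ onto $zH^2(\HH)$.
We identify vectors of $\HH$ with constant functions, and bounded functions
with multiplication operators.

\begin{lemma}\label{lem:series}
Let $W\geq c>0$ be a weight and let $T$ be the compression of $W$ to
$zH^2(\HH)$. Then, with inner products of $L^2(\T;\HH)$ on the right,
\begin{equation}\label{eq:schur}
\ip\xi{G(W)\xi}=\ip\xi{W\xi}-\ip{\Pi W\xi}{T^{-1}\Pi W\xi}.
\end{equation}
If $W=1+X$ with $\|X\|_\infty<1$, then
\begin{equation}\label{eq:series}
\ip\xi{G(W)\xi}=\|\xi\|^2+\sum_{\ell\geq1}(-1)^{\ell-1}\ip\xi{X(\Pi X)^{\ell-1}\xi}.
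\end{equation}
\end{lemma}
\begin{proof}
The minimum of $\ip{\xi+g}{W(\xi+g)}$ over $g\in zH^2(\HH)$ is attained at
$g=-T^{-1}\Pi W\xi$, which gives \eqref{eq:schur}. For \eqref{eq:series},
use $\Pi\xi=0$ and expand $T^{-1}$ in a Neumann series.
\end{proof}

Let $I=(I_1,\dots,I_n)$ be pairwise disjoint closed arcs, with indicator
functions $\chi_1,\dots,\chi_n$. For $X=\sum_j\chi_j\otimes x_j$, the term
of order $\ell$ in \eqref{eq:series} is
\begin{equation}\label{eq:term}
(-1)^{\ell-1}\sum_{j_1,\dots,j_\ell}c_I(j_1,\dots,j_\ell)\,
\ip\xi{x_{j_1}\cdots x_{j_\ell}\xi},
\end{equation}
where
$c_I(j_1,\dots,j_\ell)=\ip1{\chi_{j_1}\Pi\chi_{j_2}\cdots\Pi\chi_{j_\ell}1}$.
For a permutation $\pi$ of $\{1,\dots,n\}$ we write
$c_I(\pi)=c_I(\pi(1),\dots,\pi(n))$.

If $g$ is supported in a closed arc, then outside that arc
\begin{equation}\label{eq:cauchy}
(\Pi g)(\zeta)=\int\frac{\zeta}{\zeta'-\zeta}\,g(\zeta')\,dm(\zeta').
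\end{equation}
Indeed this formula gives the holomorphic extension of $\Pi g$ to the disc,
and it is continuous up to the complement of the arc. It follows that
\begin{equation}\label{eq:chain}
c_I(\pi)=\int_{I_1\times\dots\times I_n}\kappa_\pi\,dm^{\otimes n},\qquad
\kappa_\pi(\zeta)=\prod_{i=1}^{n-1}
\frac{\zeta_{\pi(i)}}{\zeta_{\pi(i+1)}-\zeta_{\pi(i)}}.
\end{equation}

Call $I$ a \emph{$\delta$-system} if its arcs have positive length, their
endpoints are roots of unity, and their total measure is less than
$\delta$. The next lemma replaces the cyclic matrix units of \cite{dlS}.

\begin{lemma}\label{lem:select}
The $n!$ functions $\kappa_\pi$ are linearly independent on the set of
$n$-tuples of distinct points of $\T$. For every $\delta>0$ there are
finitely many $\delta$-systems $I$ and numbers $\lambda_I\in\C$ such that
\begin{equation}\label{eq:select}
\sum_I\lambda_I\,c_I(\pi)=
\begin{cases}1&\text{if $\pi$ is the identity,}\\0&\text{otherwise.}\end{cases}
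\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\sum_\pi b_\pi\kappa_\pi$ vanishes at all $n$-tuples of
distinct points of $\T$. A polynomial that vanishes on $\T^n$ is zero, so
this sum is zero as a rational function on $\C^n$. Fix a permutation $\nu$,
put $\zeta_{\nu(i)}=R^{-i}$, and let $R\to\infty$. The factor
$\zeta_j/(\zeta_k-\zeta_j)$ tends to $-1$ if $j$ precedes $k$ in the list
$\nu(1),\dots,\nu(n)$, and to $0$ otherwise. Hence $\kappa_\pi$ tends to
$(-1)^{n-1}$ if $\pi=\nu$ and to $0$ if not. Thus $b_\nu=0$.

Now suppose that $\sum_\pi b_\pi c_I(\pi)=0$ for all $\delta$-systems.
Divide by $\prod_jm(I_j)$ and shrink the arcs to distinct points. By
\eqref{eq:chain} and the first part, $b=0$. So the vectors
$(c_I(\pi))_\pi$ span $\C^{n!}$, and \eqref{eq:select} follows.
\end{proof}

By a \emph{path} on $\HH$ we mean a real analytic map $t\mapsto W(t)$ from
$\R$ to the positive invertible operators on $\HH$, with $W(0)=1$.

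\begin{prop}\label{prop:moments}
Let $W_0,\dots,W_k$ be paths on $\HH$ and $W'_0,\dots,W'_k$ paths on
$\HH'$. Let $\xi\in\HH$, $\xi'\in\HH'$ and $\delta>0$. Assume that for
every $n\geq1$, every $\delta$-system of $n$ arcs, all labels
$e_j\in\{0,\dots,k\}$ and all $t\in\R^n$, the number
\begin{equation}\label{eq:data}
\Big\langle\xi,\,G\Big(1+\sum_{j=1}^n\chi_j\otimes\big(W_{e_j}(t_j)-1\big)\Big)\xi\Big\rangle
\end{equation}
is equal to its primed counterpart. Then the same is true of every moment
\begin{equation}\label{eq:moment}
\ip\xi{W_{e_1}(t_1)^{\pm1}\cdots W_{e_n}(t_n)^{\pm1}\xi},
\end{equation}
the signs being arbitrary.
\end{prop}
\begin{proof}
Near $0$, write $W_e(t)=1+\sum_{d\geq1}t^dx_{e,d}$. Taking $t=0$ gives
$\|\xi\|=\|\xi'\|$. We claim that
\begin{equation}\label{eq:claim}
\ip\xi{x_{e_1,d_1}\cdots x_{e_n,d_n}\xi}
=\ip{\xi'}{x'_{e_1,d_1}\cdots x'_{e_n,d_n}\xi'}.
\end{equation}
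We fix the total degree $d=d_1+\dots+d_n$ and argue by downward induction
on the length $n$, which is at most $d$.

Consider the Taylor coefficient of $t_1^{d_1}\cdots t_n^{d_n}$ in
\eqref{eq:data}. The series \eqref{eq:series} converges uniformly for $t$
in a complex neighbourhood of $0$, so this coefficient can be computed term
by term from \eqref{eq:term}. It is a finite linear combination of
expressions like the left-hand side of \eqref{eq:claim}, all of total
degree $d$. The coefficients of the combination do not depend on the paths
or on $\xi$. Every arc has to be used, so all these expressions have length
at least $n$.

The expressions of length greater than $n$ are equal to their primed
counterparts by the induction hypothesis. There are none if $n=d$. The
expressions of length $n$ use each arc exactly once, and their contribution
is
\[(-1)^{n-1}\sum_\pi c_I(\pi)\,
\ip\xi{x_{e_{\pi(1)},d_{\pi(1)}}\cdots x_{e_{\pi(n)},d_{\pi(n)}}\xi}.\]
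This sum is therefore equal to its primed counterpart for every
$\delta$-system $I$. Multiplying by $\lambda_I$ and summing, we get
\eqref{eq:claim} from \eqref{eq:select}.

Finally, \eqref{eq:moment} is real analytic on $\R^n$. Its Taylor
coefficients at $0$ are universal linear combinations of $\|\xi\|^2$ and of
the numbers in \eqref{eq:claim}.
\end{proof}

\subsection{Singular weights}
If $\rho$ is singular, then $\rho^t$ is not close to $1$ for small $t$, and
\eqref{eq:series} does not apply. The remedy is that a kernel which is
present on one arc can be removed on the whole circle.

\begin{lemma}\label{lem:short}
Let $E$ be an orthogonal projection on $\HH$, and let $W$ be a weight with
values $W_j$ on the arcs $I_j$ of a partition. Assume that each $W_j$
either is invertible or has support $E$, and that at least one has support
$E$. Define a weight $\widetilde W$ on $E\HH$ by
\[\widetilde W_j=\big(EW_j^{-1}|_{E\HH}\big)^{-1}\ \text{ in the first case},\qquad
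\widetilde W_j=W_j|_{E\HH}\ \text{ in the second.}\]
Then $\ip\xi{G(W)\xi}=\ip{E\xi}{G(\widetilde W)E\xi}$ for all $\xi\in\HH$.
\end{lemma}
\begin{proof}
Let $\HH_0=(1-E)\HH$. By the Schur complement formula, for $\eta\in E\HH$,
\[\ip\eta{\widetilde W_j\eta}=\min_{\eta_0\in\HH_0}\ip{\eta+\eta_0}{W_j(\eta+\eta_0)},\]
and the minimizer can be chosen linear in $\eta$. This gives the inequality
$\geq$.

Conversely, take $g\in H^2(E\HH)$ with $g(0)=E\xi$, and let
$g_0\in L^2(\T;\HH_0)$ be the pointwise minimizer. Say that $W_1$ has
support $E$, so that the values of $g_0$ on $I_1$ do not matter. The space
$zH^2$ is dense in $L^2(\T\setminus I_1)$. Indeed, a function that is
orthogonal to $zH^2$ is the conjugate of an $H^2$ function, and is zero if
it vanishes on $I_1$. So $g_0$ is a limit in $L^2(\T\setminus I_1;\HH_0)$
of functions $g_n\in H^2(\HH_0)$ with $g_n(0)=(1-E)\xi$. The test functions
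$g+g_n$ give $\ip\xi{G(W)\xi}\leq\int\ip g{\widetilde Wg}\,dm$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
A \emph{word} in density matrices $\omega_0,\dots,\omega_k$ is a product
$\omega_{e_1}^{s_1}\cdots\omega_{e_n}^{s_n}$ with real exponents. Powers
are taken on the support, so that $\omega^0$ is the support projection of
$\omega$. The \emph{degree} of the word is $s_1+\dots+s_n$. The following
lemma is essentially known (compare \cite{Petz2,GJ}).

\begin{lemma}\label{lem:words}
Let $(\omega_0,\dots,\omega_k)$ and $(\omega'_0,\dots,\omega'_k)$ be tuples
of density matrices with $\omega_0$ and $\omega_0'$ invertible. If every
word of degree $1$ has the same trace for both tuples, then each tuple is
the image of the other by a channel.
\end{lemma}
\begin{proof}
Let $\varphi=\Tr(\omega_0\,\cdot)$, and let $\NN\subset M_d$ be the linear
span of the words of degree $0$. This is a unital $*$-algebra. Define
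$\varphi'$ and $\NN'$ in the same way. If $y$ is a linear combination of
words of degree $0$ and $y'$ is the same combination for the second tuple,
then $\varphi(y)=\varphi'(y')$ and $\varphi(y^*y)=\varphi'(y'^*y')$. Both
states are faithful. Hence $y\mapsto y'$ is a well defined $*$-isomorphism
$\theta:\NN\to\NN'$, and $\varphi'\circ\theta=\varphi$.

The algebra $\NN$ is invariant under $x\mapsto\omega_0^sx\omega_0^{-s}$ for
real $s$, hence for complex $s$. By Takesaki's theorem \cite{Takesaki},
this invariance provides a conditional expectation $\EE:M_d\to\NN$ with
$\varphi\circ\EE=\varphi$. Put $y_e=\omega_0^{-1}\omega_e\in\NN$. For
$x\in M_d$,
\[\Tr\big(\omega'_e\,\theta(\EE x)\big)=\varphi'\big(\theta(y_e\,\EE x)\big)
=\varphi\big(\EE(y_ex)\big)=\Tr(\omega_ex).\]
So the adjoint of $\theta\circ\EE$ is a channel that sends each $\omega'_e$
to $\omega_e$. The other direction follows by symmetry.
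\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=(\rho,\sigma)$ be dominated. It is equivalent to its restriction to
$\supp\sigma$, so by Proposition \ref{prop:div} we may assume that $\sigma$
is invertible. On $M_d$ consider the positive operators
$\Delta_e=L_{\omega_e}R_\sigma^{-1}$. The operator $\Delta_0$ is
invertible, and $\Delta_1$ has support $E=L_{\rho^0}$. Define a vector and
two paths on $\HH=E(M_d)$ by
\[\xi=E(\sigma^{1/2}),\qquad W_1(t)=(\Delta_1|_\HH)^t,\qquad
W_0(t)=\big(E\Delta_0^{-t}|_\HH\big)^{-1}.\]
With $g=f\sigma^{1/2}$, the integrand in \eqref{eq:var} becomes
$\ip g{\Delta_{e_j}^{t_j}g}$. At least one label is $1$, so Lemma
\ref{lem:short} gives
\begin{equation}\label{eq:reduced}
Q_p(a)=\ip\xi{G(W)\xi},\qquad\text{where $W=W_{e_j}(t_j)$ on $I_j$}.
\end{equation}
This is strictly positive, since $\xi\neq0$ and $W$ is bounded below. Thus
$D_p(a)<\infty$. By \eqref{eq:schur}, for fixed arcs and labels the
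right-hand side of \eqref{eq:reduced} is real analytic in the exponents,
for all their real values.

If $a\sim b$, then $D_p(a)=D_p(b)$ by (R1). Conversely, assume that these
equalities hold whenever $\alpha(p)\in J$. We use primes for the objects
attached to $b$. Let $\delta=1-\inf J$, and take a $\delta$-system of $n$
arcs with arbitrary labels. Complete it to a partition of $\T$ by adding
the $n$ complementary arcs, each with label $1$. The arcs with label $1$
now have total measure greater than $\inf J$. Hence
\begin{equation}\label{eq:open}
\{t\in(0,1)^{2n}:\ \alpha(p)\in J\}
\end{equation}
is a nonempty open set. The analytic functions \eqref{eq:reduced} for $a$
and $b$ agree on it, so they agree on $\R^{2n}$. Setting the exponents of
the added arcs to $0$, we obtain the hypothesis of Proposition
\ref{prop:moments}.

For real $r_0,\dots,r_n,s_1,\dots,s_n$ with sum $S$, we have
\begin{multline*}
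\ip\xi{W_1(r_0)W_0(-s_1)^{-1}W_1(r_1)\cdots W_0(-s_n)^{-1}W_1(r_n)\xi}\\
=\ip{\sigma^{1/2}}{\Delta_1^{r_0}\Delta_0^{s_1}\cdots\Delta_0^{s_n}\Delta_1^{r_n}\sigma^{1/2}}
=\Tr\big(\rho^{r_0}\sigma^{s_1}\cdots\sigma^{s_n}\rho^{r_n}\sigma^{1-S}\big).
\end{multline*}
By Proposition \ref{prop:moments} these traces are the same for $a$ and
$b$. The trace of any word of degree $1$ that involves $\rho$ has this
form, by cyclicity. The other words of degree $1$ are equal to $\sigma$.
Lemma \ref{lem:words} now gives $a\sim b$.
\end{proof}

\subsection{One divergence for each order}
The families studied in \cite{GLW} are indexed by their order. Ours can be
thinned out to this form.

\begin{cor}\label{cor:one}
There is a family $(\widehat D_\alpha)_{0<\alpha<1}$, where
$\widehat D_\alpha$ is a quantum R\'enyi divergence of order $\alpha$, with
the following property. If $a$ and $b$ are dominated and
$\widehat D_\alpha(a)=\widehat D_\alpha(b)$ for all $\alpha$ in some
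nonempty open interval, then $a\sim b$.
\end{cor}
\begin{proof}
Consider the pairs formed by a labelled partition whose endpoints are roots
of unity, and an open box of exponents with rational vertices. There are
countably many. On each box, $\alpha(p)$ is a nonconstant linear function
of the exponents. So we can choose inductively one pattern $p$ for each
pair, in such a way that the orders $\alpha(p)$ are distinct. Put
$\widehat D_{\alpha(p)}=D_p$, and use the Petz divergence for the remaining
orders. The chosen exponents are dense in every set \eqref{eq:open}, and by
continuity this is enough for the preceding proof.
\end{proof}

\subsection{On the role of transposition and of the supports}
We now prove Theorem \ref{thm:nogo}. Call $(\rho,\sigma)$
\emph{transversal} if $\supp\rho\cap\supp\sigma=\{0\}$. We can then write
$\rho=V_1rV_1^*$ and $\sigma=V_2sV_2^*$, where $r$ and $s$ are invertible
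diagonal density matrices and $V_1,V_2$ are isometries. The matrix
$K=V_1^*V_2$ has norm less than $1$, and every such matrix occurs. We
denote the dichotomy by $[r,s,K]$. These data determine it up to
equivalence, and
\[[r,s,K]\otimes[r',s',K']=[r\otimes r',s\otimes s',K\otimes K'],\qquad
[r,s,K]^T=[r,s,\overline K].\]

First we show that transposing one tensor factor can change the trace
distance. This is close in spirit to the observation of Gisin and Popescu
on parallel and antiparallel spins \cite{GP}.

\begin{lemma}\label{lem:example}
Let $r=\frac13\diag(1,2)$ and
$M=\left(\begin{smallmatrix}1&1\\1&\ii\end{smallmatrix}\right)$. For small
$\varepsilon>0$, the dichotomy $(\rho,\sigma)=[r,r,\varepsilon M]$
satisfies
\[\|\rho\otimes\rho-\sigma\otimes\sigma\|_1\neq
\|\rho\otimes\rho^T-\sigma\otimes\sigma^T\|_1 .\]
\end{lemma}
\begin{proof}
We first consider a general $(\rho,\sigma)=[r,s,K]$, with $r,s$ fixed and
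$K$ small. Put $\Lambda=\diag(r,-s)$ and
$N=\left(\begin{smallmatrix}0&K\\K^*&0\end{smallmatrix}\right)$. The
nonzero eigenvalues of $\rho-\sigma$ are those of $\Lambda+\Lambda N$, and
$\frac12\|\rho-\sigma\|_1$ is the sum of the positive ones. Take a contour
in the right half-plane that surrounds the spectrum of $r$. Expanding the
logarithm and integrating by parts, we get
\begin{align*}
\tfrac12\|\rho-\sigma\|_1&=\frac1{2\pi\ii}\oint z\,d\log\det(z-\Lambda-\Lambda N)\\
&=1+\sum_{\ell\geq1}\frac1{2\pi\ii\,\ell}\oint
\Tr\big[((z-\Lambda)^{-1}\Lambda N)^\ell\big]\,dz.
\end{align*}
The odd terms vanish. Computing the residues for $\ell=2$ and $\ell=4$
gives
\begin{multline}\label{eq:expansion}
\tfrac12\|\rho-\sigma\|_1=1-\sum_{i,j}|K_{ij}|^2\frac{r_is_j}{r_i+s_j}\\
-\frac12\sum_{i,k,j,l}K_{ij}\overline{K_{kj}}K_{kl}\overline{K_{il}}\;
g(r_i,r_k;s_j,s_l)+O(\|K\|^6),
\end{multline}
where
\[g(x,x';y,y')=\frac{xx'yy'(x+x'+y+y')}{(x+y)(x+y')(x'+y)(x'+y')}.\]

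Apply \eqref{eq:expansion} with both diagonal matrices equal to
$r\otimes r$, once for $K=\varepsilon^2M\otimes M$ and once for
$K=\varepsilon^2M\otimes\overline M$, and subtract. The second order terms
cancel. The product $\mu=M_{ij}\overline{M_{kj}}M_{kl}\overline{M_{il}}$ is
$1$ if $i=k$ or $j=l$, and is
$\ii\operatorname{sgn}(k-i)\operatorname{sgn}(l-j)$ otherwise. The sums are
real, and
$\operatorname{Re}(\mu\mu'-\mu\overline{\mu'})=-2\operatorname{Im}\mu\operatorname{Im}\mu'$.
Hence only the sixteen terms in which both $\mu$ and $\mu'$ are imaginary
contribute. As $g$ is homogeneous of degree $1$, the difference is
\[\frac{4\varepsilon^8}9\Big(g(1,4;1,4)-2g(2,2;1,4)+g(2,2;2,2)\Big)+O(\varepsilon^{12}).\]
The bracket equals $\frac25-\frac89+\frac12=\frac1{90}$, which is not zero.
\end{proof}

Next we show that a transversal dichotomy can be transposed at a negligible
cost per copy. The proof combines a Gram matrix criterion of the type used
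in \cite{CJW} with the familiar fact that a tensor power has few distinct
eigenvalues.

\begin{lemma}\label{lem:transversal}
If $a$ is transversal, there are integers $k_n=O(\log n)$ such that
$a^{\otimes(n+k_n)}\succeq(a^T)^{\otimes n}$.
\end{lemma}
\begin{proof}
We have $[r,s,K]\succeq[r',s',K']$ as soon as there are an auxiliary space
$\mathcal L$ and isometries $U_1,U_2$ such that
\[\Tr_{\mathcal L}(U_1rU_1^*)=r',\qquad\Tr_{\mathcal L}(U_2sU_2^*)=s',\qquad
U_1^*(K'\otimes1_{\mathcal L})U_2=K.\]
Indeed the map
$V_1x+V_2y\mapsto(V_1'\otimes1)U_1x+(V_2'\otimes1)U_2y$ is then an isometry
on the sum of the supports, and we can compose it with the partial trace.
We need two special cases.

(a) If $\|K\|\leq c$ and $0<c<1$, then $[r,s,K]\succeq[1,1,c]$. Here one
takes isometries with $U_1^*U_2=K/c$.

(b) Let $K=\sum_i\lambda_iu_iK'v_i$ be a convex combination, where the
$u_i$ and $v_i$ are contractions commuting with $r$ and $s$ respectively.
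Then $[r,s,K]\succeq[r,s,K']$. To see this, recall that a contraction in a
finite dimensional $C^*$-algebra is an average of two unitaries. So we may
assume that the $u_i$ and $v_i$ are unitary, and take
$U_1=\sum_i\sqrt{\lambda_i}\,u_i^*\otimes\eta_i$ and
$U_2=\sum_i\sqrt{\lambda_i}\,v_i\otimes\eta_i$ with $(\eta_i)$ orthonormal.

Suppose that $r$ and $s$ each have at most $q$ distinct eigenvalues, where
$q\geq2$. Their eigenspaces cut $K$ into at most $q^2$ blocks. Each block
has the same singular values as the corresponding block of $\overline K$,
so it equals $u\overline Kv$ with $u,v$ as in (b). It follows that
\[[r,s,K]\otimes[1,1,q^{-2}]=[r,s,q^{-2}K]\succeq[r,s,\overline K].\]
If $a=[r,s,K]$ acts on $\C^d$, this applies to $a^{\otimes n}$ with
$q=(n+1)^d$. By (a), $a^{\otimes k}\succeq[1,1,q^{-2}]$ as soon as
$\|K\|^k\leq q^{-2}$, and this holds for some $k=O(\log n)$.
\end{proof}

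\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Positive trace preserving maps do not increase the trace distance. So for
the dichotomy $a$ of Lemma \ref{lem:example}, they cannot interconvert
$a\otimes a$ and $a\otimes a^T$. The conclusion of that lemma persists when
$\rho$ and $\sigma$ are replaced by nearby invertible density matrices.
This proves (1).

For (2) we keep $a$ transversal. Lemma \ref{lem:transversal}, (R1) and (R2)
give $(n+k_n)D(a)\geq nD(a^T)$, and therefore $D(a)\geq D(a^T)$. By
symmetry $D(a)=D(a^T)$, and (R2) finishes the proof.
\end{proof}

\section{Other applications}
Let $a$ and $b$ be dominated dichotomies. Write $a\succeq_*b$ if one of the
following holds:
\begin{itemize}
\item $a\otimes c\succeq b\otimes c$ for some dominated dichotomy $c$, the
catalyst;
\item $a^{\otimes n}\succeq b^{\otimes k}$ for pairs $(n,k)$ with $k/n$
arbitrarily close to $1$.
\end{itemize}
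This relation is weaker than $\succeq$, already for commuting states
\cite{MPST}. However it allows no new reversible transformation.

\begin{cor}
If $a\succeq_*b$ and $b\succeq_*a$, then $a\sim b$. Moreover there is a
faithful dichotomy $a$ for which $a\succeq_*a^T$ fails.
\end{cor}
\begin{proof}
The $D_p$ are monotone, additive and finite on dominated dichotomies. So
$a\succeq_*b$ implies $D_p(a)\geq D_p(b)$, and the first assertion follows
from Theorem \ref{thm:main}.

Take $a$ as in Theorem \ref{thm:nogo}(1). If $\Phi$ is a channel, so is
$x\mapsto\Phi(x^T)^T$. Hence $a\succeq_*a^T$ would imply $a^T\succeq_*a$,
then $a\sim a^T$, and finally $a\otimes a\sim a\otimes a^T$, which is
false.
\end{proof}

In particular, exact catalytic convertibility cannot be characterized by
any family of quantities that are invariant under transposition.

\subsection{Several states}
The construction also gives a quantum Hellinger transform for tuples
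$(\omega_0,\dots,\omega_k)$. Allow labels in $\{0,\dots,k\}$, and define
$Q_p$ by \eqref{eq:def} with $\sigma=\omega_0$. Put
$\alpha_e=\sum_{j:e_j=e}t_j\,m(I_j)$ for $e\geq1$, and
$\alpha_0=1-\alpha_1-\dots-\alpha_k$.

\begin{thm}
The functions $Q_p$ are multiplicative under tensor products, do not
decrease under channels, and equal $\Tr\prod_e\omega_e^{\alpha_e}$ for
commuting invertible states. Two tuples of invertible density matrices can
be interconverted by channels if and only if all the $Q_p$ agree on them.
\end{thm}
\begin{proof}
The proof of Proposition \ref{prop:div} does not depend on the number of
labels. Formula \eqref{eq:reduced} holds with $\xi=\sigma^{1/2}$ and
$W_e(t)=\Delta_e^t$ for every $e$. As before, analyticity and Proposition
\ref{prop:moments} show that the $Q_p$ determine
\[\ip\xi{\Delta_{e_1}^{s_1}\cdots\Delta_{e_n}^{s_n}\xi}
=\Tr\big(\omega_{e_1}^{s_1}\cdots\omega_{e_n}^{s_n}\sigma^{1-s_1-\dots-s_n}\big).\]
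Lemma \ref{lem:words} concludes the proof.
\end{proof}

\subsection{Infinite dimension}\label{sec:infinite}
Now let $\rho$ and $\sigma$ be density operators on a separable Hilbert
space $\HH$. The factorization theorem remains true for weights that are
bounded below \cite{Devinatz}. So Lemmas \ref{lem:mean}(1--3) and
\ref{lem:series} hold with the same proofs, and so does Lemma
\ref{lem:mean}(4) for simultaneously diagonalizable values. We keep the
definition \eqref{eq:def}. Properties (R2) and (R3) follow as before.

Formula \eqref{eq:var} holds with $f$ ranging over the polynomials with
coefficients in $B(\HH)$ and $f(0)=1$. For the lower bound, argue column by
column. For the upper bound, choose the first $N$ columns to be nearly
optimal polynomials, and keep the others constant. The cost of the latter
tends to $0$ as $N\to\infty$, because $\Tr(\omega^t\sigma^{1-t})\leq1$.
Inequality \eqref{eq:uhlmann} is valid in this generality, as an inequality
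between quadratic forms on bounded operators \cite{Uhlmann}. Hence (R1)
holds too.

The operators $\Delta_e$ are now unbounded, and the previous proof of
sufficiency breaks down. As in the unbounded case of \cite{dlS}, we replace
the Taylor coefficient by a limit of finite differences.

\begin{thm}\label{thm:infinite}
Let $a=(\rho,\sigma)$ and $b=(\rho',\sigma')$ be dichotomies on separable
Hilbert spaces, with $C^{-1}\sigma\leq\rho\leq C\sigma$ and
$C^{-1}\sigma'\leq\rho'\leq C\sigma'$ for some $C$. Then $a\sim b$ if and
only if $D_p(a)=D_p(b)$ for every pattern $p$.
\end{thm}
\begin{proof}
Only sufficiency has to be proved, and we may assume that $\sigma$ and
$\sigma'$ are injective. Put $\varphi=\Tr(\sigma\,\cdot)$ and
$\gamma_s(x)=\sigma^{\ii s}x\sigma^{-\ii s}$. By the L\"owner--Heinz
inequality, $u(z)=\rho^z\sigma^{-z}$ extends to an operator of norm at most
$C^{1/2}$ when $|\operatorname{Re}z|\leq\frac12$. Testing on eigenvectors
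of $\sigma$ shows that $u$ is strongly continuous on this strip and
holomorphic inside. The derivative $h=\frac{du}{dz}(0)$ is bounded, and it
is self-adjoint because $u(\ii s)$ is unitary. For $0<t<1$ we have, with an
error term in operator norm,
\[\rho^t=\sigma^{t/2}B_t\sigma^{t/2},\qquad B_t=u(t/2)^*u(t/2)=1+th+O(t^2).\]

We claim that the $Q_p$ determine all the numbers
\begin{equation}\label{eq:corr}
\varphi\big(\gamma_{s_1}(h)\cdots\gamma_{s_n}(h)\big),\qquad s\in\R^n .
\end{equation}
Take disjoint closed arcs $I_1,\dots,I_n$, and a finite union $Z$ of closed
arcs that does not meet them. Let $v$ be the conjugate function, with mean
zero, of $\frac14 1_Z$. For $0<t<\frac12$ and a nonempty set
$S\subset\{1,\dots,n\}$, consider the pattern $p$ with exponent function
$\tau=t+\frac121_Z$, with label $1$ on the arcs $I_j$ for $j\in S$, and
with label $0$ elsewhere.

The function $F=\sigma^{\tau/2+\ii v}$ extends to a bounded holomorphic
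function on the disc, with $F(0)=\sigma^{\bar t/2}$. It satisfies
\[A=F^*(1+X_S)F,\qquad
X_S(\zeta)=\sum_{j\in S}\chi_j(\zeta)\,\gamma_{v(\zeta)}(B_t-1).\]
In an eigenbasis of $\sigma$, $F$ is diagonal and its entries are
invertible in $H^\infty$. So $F\cdot zH^2(\HH)$ is dense in $zH^2(\HH)$,
and \eqref{eq:mean} gives $G(A)=F(0)G(1+X_S)F(0)$. Therefore
$Q_p(a)=\varphi(G(1+X_S))$. For $S=\emptyset$ the right-hand side is $1$.

Expand $\sum_S(-1)^{|S|+1}\varphi(G(1+X_S))$ by \eqref{eq:series}, for
small $t$. The terms that omit some arc cancel, and the terms of order
$\ell>n$ add up to $O(t^{n+1})$. Divide by $t^n$ and let $t\to0$. By
\eqref{eq:cauchy}, the limit is the integral over
$I_1\times\dots\times I_n$ of
\begin{equation}\label{eq:sum}
\sum_\pi\kappa_\pi(\zeta)\,
\varphi\big(\gamma_{s_{\pi(1)}}(h)\cdots\gamma_{s_{\pi(n)}}(h)\big),
\end{equation}
where $s_j=v(\zeta_j)$. The integrand is continuous. Shrinking the arcs, we
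see that the $Q_p$ determine \eqref{eq:sum} at all distinct points
$\zeta_j\notin Z$, with $s_j=v(\zeta_j)$.

We now fix $\zeta$ and vary $Z$. The conjugate function of the indicator of
the arc from $\beta$ to $\beta'$ is
$\frac1\pi\log(|\zeta-\beta|/|\zeta-\beta'|)$. Let $Z$ consist of one short
arc next to each $\zeta_j$, with endpoints at distances $\varepsilon$ and
$L_j\varepsilon$ from $\zeta_j$, where $L_j>1$. As $\varepsilon\to0$,
$v(\zeta_j)$ tends to $\pm\frac1{4\pi}\log L_j$, and the sign depends on
which side of $\zeta_j$ the arc lies. By continuity, the $Q_p$ determine
\eqref{eq:sum} for all distinct $\zeta_j$ and all $s\in\R^n$. The claim
follows from the linear independence in Lemma \ref{lem:select}.

Thus the bounded self-adjoint families $(\gamma_s(h))_s$ and
$(\gamma'_s(h'))_s$ have the same moments for the faithful normal states
$\varphi$ and $\varphi'$. Comparing the GNS representations gives a normal
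$*$-isomorphism $\theta:\NN\to\NN'$ between the von Neumann algebras they
generate, with $\theta(\gamma_s(h))=\gamma_s'(h')$ and
$\varphi'\circ\theta=\varphi$. Since $\NN$ is invariant under $\gamma$,
there is a normal conditional expectation $\EE:B(\HH)\to\NN$ that preserves
$\varphi$ \cite{Takesaki}.

The cocycle identity gives
$\frac d{ds}u(\ii s)=\ii\,u(\ii s)\gamma_s(h)$. Solving this equation by
iteration shows that $u(\ii s)\in\NN$, and that $\theta$ sends it to the
corresponding operator for $b$. By analytic continuation and continuity,
the same is true of $y=u(\frac12)$. Since $\rho=y\sigma y^*$, we get
\[\Tr\big(\rho'\,\theta(\EE x)\big)=\varphi\big(y^*(\EE x)y\big)=\varphi(y^*xy)=\Tr(\rho x).\]
So the predual of $\theta\circ\EE$ is a channel that sends $b$ to $a$. By
symmetry, $a\sim b$.
\end{proof}

\bigskip

Three questions are left open. We do not know how far the boundedness
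condition of Theorem \ref{thm:infinite} can be relaxed. The family in
Corollary \ref{cor:one} is not constructed to be continuous in $\alpha$,
and it would be desirable to have one that is. Finally, our results concern
conversions in both directions. For commuting states, strict inequalities
between R\'enyi divergences give a conversion of many copies in one
direction \cite{MPST}. We do not know which divergences, if any, have to be
added to the known ones and to the $D_p$ to obtain a quantum version of
that theorem.

\end{document}
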